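\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Fin}{\mathbb{F}}
\newcommand{\Psh}[1]{\widehat{#1}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\aE}{\acute{\mathrm{E}}}
\newcommand{\IBD}[1]{\mathrm{IBD}_{#1}}
\newcommand{\Lee}[1]{\mathrm{L}_{#1}}
\newcommand{\height}{\mathfrak{h}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
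\newtheorem{example}[theorem]{Example}

\title{Recovering a combinatorial space \\ from its \'etendue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Menni proved that the \'etendue $\aE X$ of a strongly regular simplicial set $X$ determines the dimension of $X$. We remove the regularity hypothesis and show that much more is determined: two arbitrary simplicial sets have equivalent \'etendues if and only if their symmetrizations are isomorphic. In particular, $\aE X$ determines the geometric realization of $X$ up to homeomorphism. We also characterize the pre-cohesive sites over which the \'etendue of minimal figures determines the dimension of every presheaf.
\end{abstract}

\tableofcontents

\section{Introduction}

Lawvere conjectured in \cite[Section~II]{Lawvere} that the dimension of a space depends only on its petit topos. Taking as petit topos the \'etendue introduced by Menni in \cite{Menni}, we prove the conjecture for all simplicial sets, however singular, and we find exactly how much of a simplicial set this topos remembers. We also give necessary and sufficient conditions for the conjecture to hold over other sites.

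Let us recall the setting. A \emph{level} of a topos is an essential subtopos $l$, and an object $X$ is \emph{$l$-skeletal} if the counit $l_! l^* X \to X$ is invertible. Levels play the role of dimensions, and the conjecture asks that spaces with equivalent petit toposes be skeletal for the same levels. Lawvere formulated it for certain locally decidable toposes $\mathrm{P}(X)$, which we do not study. Menni's variant uses the largest level $\aE X$ of the slice over $X$ that is an \'etendue.

For a presheaf $X$ on a small category $\calC$, let $\rmM X$ be the category of minimal (`non-degenerate') figures of $X$, and let $\rmD X$ be the topos of presheaves on $\rmM X$. By \cite[Theorem~6.6]{Menni}, $\aE X$ exists and equals $\rmD X$ whenever every map in $\calC$ is a split epi followed by a monic and no object has an infinite strictly ascending chain of subobjects. These conditions hold in all our examples.

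The main result of \cite{Menni}, Theorem~8.4 there, assumes that $\calC$ is well-founded, that its maps factor as strong epis followed by monics, and that $X$ is \emph{strongly regular}, meaning that faces of minimal figures are minimal. It concludes that $\dim X \leq n$ if and only if $\rmD X$ satisfies a bounded-depth sentence $\IBD{n}$, adapted from the work on polyhedra in \cite{BMMP}. We know of no later improvement. Some restriction on $X$ is needed for that statement, since the \'etendue of the $n$-simplex with its boundary collapsed satisfies $\IBD{1}$ for every $n \geq 1$.

Our starting point is that the faces of a minimal figure may degenerate, but its vertices may not. We therefore count vertices where \cite{Menni} measures chains of faces. This is done in Sections~\ref{SecPoints} and~\ref{SecLee}, by means of sentences $\Lee{k}$ that express Lee's higher De~Morgan laws. For \emph{every} simplicial set $X$ we obtain (Corollary~\ref{CorLee})
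\[ \dim X \leq n \quad\text{if and only if}\quad \aE X \text{ satisfies } \Lee{n+1}. \]

In Section~\ref{SecSpheres} we show that counting is the only way to succeed. Let $\calC$ be a site as in Menni's theorem which is \emph{pre-cohesive}: it has a terminal object and every object has a point. Then $\rmD X$ determines $\dim X$ for all $X$ if and only if the height of a non-terminal object of $\calC$ is determined by its number of points. This is a case of Theorem~\ref{ThmCriterion}, which covers all pre-cohesive sites, with no factorization or chain hypothesis, and which shows that well-foundedness is necessary. The criterion holds for cubical sets and fails for ball complexes and for bisimplicial sets. Section~\ref{SecLevels} gives the corresponding criterion for arbitrary levels, over sites with split-epi/split-mono factorizations. For sites that are not pre-cohesive we offer no such criterion.

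Sections~\ref{SecSymmetric} and~\ref{SecSimplicial} go beyond dimension. We prove that a symmetric simplicial set is determined up to isomorphism by its \'etendue (Theorem~\ref{ThmSymmetric}). It follows (Theorem~\ref{ThmMain}) that, for arbitrary simplicial sets,
\[ \aE X \simeq \aE Y \quad\text{if and only if}\quad \Sym X \cong \Sym Y, \]
where $\Sym$ freely adds permutations of vertices. Thus the \'etendue forgets the ordering of the vertices of simplices and nothing else.

Finally, some notation. A \emph{figure} of $X$ of \emph{shape} $C$ is an object $(x,C)$ of the category of elements $\calC/X$. Its restriction along $f$ is written $x \cdot f$. The simplex category is $\Delta$, and $\Fin$ is the category with the same objects $[n] = \{0,\ldots,n\}$ and all functions as maps. Presheaves on $\Fin$ are the \emph{symmetric simplicial sets}; see \cite{Grandis}. References to \cite{Menni} follow the arXiv version.

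\section{Minimal figures and their points}
\label{SecPoints}

Fix a small category $\calC$. A figure $(x,C)$ of a presheaf $X$ is \emph{minimal} if $x = y \cdot f$ implies that $f$ is monic \cite[Remark~4.6]{Menni}. The minimal figures span the full subcategory $\rmM X$ of $\calC/X$, and all maps in it are monic in $\calC$. For simplicial sets they are the non-degenerate simplices.

\begin{lemma}\label{LemMorita}
The toposes $\rmD X$ and $\rmD Y$ are equivalent if and only if $\rmM X$ and $\rmM Y$ are.
\end{lemma}
\begin{proof}
A monic idempotent is an identity, so $\rmM X$ is Cauchy complete. It is therefore equivalent to the category of indecomposable projectives of $\rmD X$ \cite[A1.1.10]{Elephant}.
\end{proof}

We use the notion of dimension of \cite[Section~7]{Menni}. The \emph{height} $\height C \in \Nat \cup \{\infty\}$ is the supremum of the lengths of chains of non-invertible monics ending at $C$. If there is a monic $B \to C$ then $\height B \leq \height C$ \cite[Lemma~7.3]{Menni}. We write $\dim X \leq n$ if every figure of $X$ is a restriction of one whose shape has height at most $n$. Then $\dim X$ is the least such $n$, or $\infty$ if there is none, and the empty presheaf has dimension $-\infty$. Over $\Delta$ and $\Fin$ we have $\height [n] = n$, so this is the usual dimension.

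\begin{definition}
A presheaf is \emph{minimally generated} if each of its figures is a restriction of a minimal one.
\end{definition}

\begin{lemma}\label{LemDim}
If $X$ is minimally generated then $\dim X = \sup\{\height C \mid (x,C) \text{ minimal}\}$.
\end{lemma}
\begin{proof}
Minimal generation gives $\leq$. Conversely, let $\dim X \leq n$ and let $(x,C)$ be minimal. Then $x = y \cdot f$ with $f : C \to D$ and $\height D \leq n$. Since $f$ is monic, $\height C \leq n$.
\end{proof}

As in \cite{Menni}, $\calC$ is \emph{well-founded} if in every sequence $C_0 \to C_1 \to \cdots$ of strong epis all but finitely many are invertible. The first item below is \cite[Lemma~8.2]{Menni}.

\begin{lemma}\label{LemWF}
\begin{enumerate}
\item If $\calC$ is well-founded and each map is a strong epi followed by a monic, then every figure of a presheaf is $y \cdot e$ with $y$ minimal and $e$ a strong epi.
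\item If all presheaves on $\calC$ are minimally generated then $\calC$ is well-founded.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, a non-minimal figure has the form $z \cdot (me)$ with $m$ monic and $e$ a non-invertible strong epi. Replace it by $z \cdot m$ and repeat. The process stops by well-foundedness.

For the second, let $e_j : C_j \to C_{j+1}$ be strong epis. Let $X$ be the colimit of the corresponding representables, with canonical figures $(x_j, C_j)$. Write $x_0 = y \cdot f$ with $(y,D)$ minimal. The colimit is filtered, so there are $k$ and $g_k : D \to C_k$ with $y = x_k \cdot g_k$ and $g_k f = e_{k-1} \cdots e_0$. Put $g_{j+1} = e_j g_j$ for $j \geq k$. Each $g_j$ is monic, because $y = x_j \cdot g_j$, and $g_j f$ is a strong epi. Hence each $g_j$ is invertible, and so is $e_j$ for $j \geq k$.
\end{proof}

\begin{definition}
The site $\calC$ is \emph{pre-cohesive} if it has a terminal object $1$ and the set $\pt C = \calC(1,C)$ of \emph{points} of $C$ is non-empty for every $C$.
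\end{definition}

This is the standard condition for $\Psh{\calC}$ to be pre-cohesive over $\Set$; see \cite{JohnstonePLC}. In such a site a monic into a terminal object has a section, so it is invertible. Points are monic, so the objects of height $0$ are exactly the terminal ones.

\begin{proposition}\label{PropPoints}
Let $\calC$ be pre-cohesive. Every figure of terminal shape is minimal. If $\Phi : \rmM X \to \rmM Y$ is an equivalence and we write $\Phi(x,C) = (x',C')$, then $C$ is terminal if and only if $C'$ is, and there are bijections $\pt C \to \pt C'$, natural in $(x,C)$.
\end{proposition}
\begin{proof}
The first claim holds because maps with terminal domain are monic. Call an object of $\rmM X$ a \emph{vertex} if every map into it in $\rmM X$ is invertible. A figure of terminal shape is a vertex, since the maps of $\rmM X$ are monic in $\calC$. If $(x,C)$ is minimal and $C$ is not terminal, then any point $p$ of $C$ gives a non-invertible map $p : (x \cdot p, 1) \to (x,C)$. So the vertices are exactly the figures of terminal shape.

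Consequently, each map from a vertex to $(x,C)$ is isomorphic, over $(x,C)$, to exactly one map of the form $p : (x \cdot p, 1) \to (x,C)$. This identifies $\pt C$, naturally in $(x,C)$, with the set of isomorphism classes of maps from vertices to $(x,C)$. Equivalences preserve vertices and induce natural bijections between these sets.
\end{proof}

\section{Lee's sentences}
\label{SecLee}

We now count points in the internal language. For $k \geq 1$ let
\[ \Lee{k} \ := \ (\forall u_0, \ldots, u_k : \Omega) \Big( \bigwedge_{i<j} \neg (u_i \wedge u_j) \ \Rightarrow\ \bigvee_i \neg u_i \Big). \]
The sentence $\Lee{1}$ is De~Morgan's law. The general case is a form of the identities of Lee \cite{Lee}, also known as bounded top width. See \cite{CaramelloChamoun} for their use in topos theory and for earlier references. Recall that a sentence is interpreted in a presheaf topos as a sieve of objects of the site.

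\begin{lemma}\label{LemLee}
For a small category $\calD$, the sieve determined by $\Lee{k}$ in $\Psh{\calD}$ consists of the objects $D$ such that no object with a map to $D$ carries $k+1$ pairwise disjoint non-empty sieves.
\end{lemma}
\begin{proof}
By Kripke--Joyal semantics \cite[VI.7]{MM}, $D$ forces $\Lee{k}$ if and only if, for all $E \to D$ and all sieves $U_0, \ldots, U_k$ on $E$, the object $E$ forces the consequent whenever it forces the antecedent. Now $E$ forces $\neg U$ exactly when $U$ is empty, and conjunctions and disjunctions are computed objectwise. So the antecedent says that the $U_i$ are pairwise disjoint, and the consequent that one of them is empty.
\end{proof}

\begin{proposition}\label{PropLee}
If $\calC$ is pre-cohesive then $\Lee{k}$ determines in $\rmD X$ the sieve of minimal figures whose shape has at most $k$ points.
\end{proposition}
\begin{proof}
Let $(x,C)$ be minimal. Every non-empty sieve on $(x,C)$ in $\rmM X$ contains some $p : (x \cdot p, 1) \to (x,C)$, because every object of $\calC$ has a point. Distinct points $p, q$ generate disjoint sieves: if their composites with some $B \to 1$ agree then, restricting to a point of $B$, we get $p = q$. Hence $(x,C)$ carries $k+1$ pairwise disjoint non-empty sieves if and only if $C$ has more than $k$ points. The maps of $\rmM X$ are injective on points, so Lemma~\ref{LemLee} gives the result.
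\end{proof}

\begin{theorem}\label{ThmLee}
Let $\calC$ be pre-cohesive, and suppose that the objects of height at most $n$ are exactly those with at most $k$ points. For any minimally generated $X$, $\dim X \leq n$ if and only if $\Lee{k}$ holds in $\rmD X$.
\end{theorem}
\begin{proof}
Combine Lemma~\ref{LemDim} and Proposition~\ref{PropLee}.
\end{proof}

Over $\Delta$ and $\Fin$ the object $[n]$ has height $n$ and $n+1$ points. In the category of cubes generated by faces and degeneracies, the $n$-cube has height $n$ and $2^n$ points. Over these three sites all presheaves are minimally generated, by Lemma~\ref{LemWF}.

\begin{corollary}\label{CorLee}
Let $n \in \Nat$. A simplicial set, or a symmetric simplicial set, $X$ has $\dim X \leq n$ if and only if $\Lee{n+1}$ holds in $\aE X$. A cubical set $X$ has $\dim X \leq n$ if and only if $\Lee{2^n}$ holds in $\aE X$.
\end{corollary}

\section{Spheres and dimension}
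\label{SecSpheres}

In this section $\calC$ is a pre-cohesive site. We produce presheaves whose \'etendues record only a number of points, and use them to decide when the \'etendue determines dimension.

For a subpresheaf $W \subseteq X$, let $X/W$ be the pushout of $1 \leftarrow W \to X$. Its figures of shape $C$ are the elements of $XC \setminus WC$ together with a base figure $\ast$.

\begin{lemma}\label{LemCollapse}
A figure of $X$ outside $W$ is minimal in $X/W$ if and only if it is minimal in $X$. The figure $(\ast, C)$ is minimal if and only if $C$ is terminal.
\end{lemma}
\begin{proof}
If $x$ is outside $W$ then the solutions $(y,f)$ of $x = y \cdot f$ are the same in $X$ and in $X/W$, as $y$ can neither lie in $W$ nor be $\ast$. The figure $(\ast,C)$ is the restriction of $(\ast,1)$ along $C \to 1$. If it is minimal then this map is monic, hence invertible. The converse is in Proposition~\ref{PropPoints}.
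\end{proof}

\begin{definition}
For a non-terminal object $C$, let $\partial C \subseteq \calC(-,C)$ consist of the maps that have no section. The \emph{sphere} of shape $C$ is $S^C = \calC(-,C)/\partial C$.
\end{definition}

\begin{lemma}\label{LemSphere}
The presheaf $S^C$ is minimally generated, and its minimal figures are, up to isomorphism, $(\ast,1)$ and $(\id,C)$. The only non-identity maps between these two objects are parallel arrows $(\ast,1) \to (\id,C)$, one for each point of $C$. In particular, $\dim S^C = \height C$, while $\rmD(S^C)$ depends only on the cardinality of $\pt C$.
\end{lemma}
\begin{proof}
The figures other than $\ast$ are the split epis $e : B \to C$. Such an $e = \id \cdot e$ is minimal in $\calC(-,C)$ if and only if it is monic, that is, invertible. Lemma~\ref{LemCollapse} then gives the list of minimal figures, and these two clearly generate. A map $(\id,C) \to (\id,C)$ must be the identity, and there is no map $(\id,C) \to (\ast,1)$. As $C$ is not terminal, no point $p$ of $C$ has a section, so $\id \cdot p = \ast$ for all $p$. The dimension is given by Lemma~\ref{LemDim}.
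\end{proof}

\begin{example}[Simplicial spheres]
Over $\Delta$ and for $n \geq 1$, $S^{[n]}$ is the $n$-simplex with its boundary collapsed, and $\rmM(S^{[n]})$ consists of $n+1$ parallel arrows. The sentence $\IBD{m}$ holds in a presheaf topos exactly when every chain of $m+1$ maps in the site contains an isomorphism \cite[Proposition~3.7]{Menni}. So all these spheres satisfy $\IBD{1}$, although their \'etendues are pairwise inequivalent. In \cite[Example~5.4]{Menni} the category $\rmM(S^{[2]})$ is described as a two-element chain. It has in fact three parallel arrows, and they record the dimension.
\end{example}

\begin{lemma}\label{LemGhost}
If some presheaf on $\calC$ is not minimally generated, then there is a presheaf $Z$ that is not generated by figures of terminal shape and satisfies $\rmD Z \simeq \rmD 1 \simeq \Set$.
\end{lemma}
\begin{proof}
Suppose that the minimal figures of $X$ generate a proper subpresheaf $W$, and let $Z = X/W$. By Lemma~\ref{LemCollapse} the minimal figures of $Z$ are the $(\ast,T)$ with $T$ terminal. So $\rmM Z$ is equivalent to the terminal category, as is $\rmM 1$. All figures of terminal shape are minimal, so they generate only the base figures of $Z$. But $Z$ has other figures, because $W \neq X$.
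\end{proof}

\begin{theorem}\label{ThmCriterion}
For any pre-cohesive site $\calC$ the following are equivalent.
\begin{enumerate}
\item For all presheaves $X$ and $Y$, $\rmD X \simeq \rmD Y$ implies $\dim X = \dim Y$.
\item Every presheaf is minimally generated, and any two non-terminal objects with equinumerous sets of points have the same height.
\end{enumerate}
These conditions imply that $\calC$ is well-founded. If every map in $\calC$ is a strong epi followed by a monic, then the first clause of item~2 is equivalent to well-foundedness.
\end{theorem}
\begin{proof}
Assume item~2 and let $\rmD X \simeq \rmD Y$. By Lemma~\ref{LemMorita} and Proposition~\ref{PropPoints}, the shapes of the minimal figures of $X$ and of $Y$ have the same set of heights. So $\dim X = \dim Y$ by Lemma~\ref{LemDim}.

Assume item~1. A presheaf $Z$ as in Lemma~\ref{LemGhost} would have $\dim Z > 0 = \dim 1$, so every presheaf is minimally generated. If $C$ and $C'$ are non-terminal with equinumerous points, then $\rmD(S^C) \simeq \rmD(S^{C'})$ by Lemma~\ref{LemSphere}. Hence $\height C = \dim S^C = \dim S^{C'} = \height C'$.

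The last two claims follow from Lemma~\ref{LemWF}.
\end{proof}

\begin{example}[Ball complexes and bisimplicial sets]
In the site for reflexive globular sets, the ball complexes of \cite{Roy}, the $n$-ball has height $n$ and, for $n \geq 1$, exactly two points. So there are ball complexes of every finite positive dimension whose \'etendue is the topos of non-reflexive graphs. In $\Delta \times \Delta$, the objects $([1],[1])$ and $([3],[0])$ have four points each, and heights $2$ and $3$. Both sites satisfy the hypotheses of \cite[Theorem~8.4]{Menni}. Over them, strong regularity cannot be dropped, whatever property of the \'etendue is used in place of $\IBD{n}$.
\end{example}

When objects have finitely many points, the internal logic detects dimension whenever the topos does. Recall that $\IBD{0}$ is the sentence $(\forall u : \Omega)(u \vee \neg u)$. Put
\[ \mathrm{N}_1 := (\Lee{1} \Rightarrow \IBD{0}), \qquad \mathrm{N}_k := (\Lee{k} \Rightarrow \Lee{k-1}) \quad \text{for } k \geq 2. \]

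\begin{corollary}
Suppose that the conditions of Theorem~\ref{ThmCriterion} hold and that every object of $\calC$ has finitely many points. Then $\dim X \leq n$ if and only if $\rmD X$ satisfies $\mathrm{N}_k$ for each $k$ that is the number of points of some object of height greater than $n$.
\end{corollary}
\begin{proof}
The sentence $\IBD{0}$ determines the sieve of objects into which all maps are invertible \cite[Corollary~3.6]{Menni}. In $\rmM X$ these are the figures of terminal shape. So, by Proposition~\ref{PropLee}, $\mathrm{N}_k$ holds if and only if no minimal figure has a non-terminal shape with exactly $k$ points. Now apply Lemma~\ref{LemDim} and item~2 of the theorem.
\end{proof}

\section{Arbitrary levels}
\label{SecLevels}

Lawvere's formulation refers to all levels, and it asks that the counit be invertible, not merely epic. We characterize this stronger property too. Throughout the section, $\calC$ is a pre-cohesive site in which every map is a split epi followed by a split monic. Then all monics and all strong epis split. A figure is minimal if and only if it is not a restriction along a non-invertible split epi.

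Levels of $\Psh{\calC}$ correspond to idempotent two-sided ideals of $\calC$ \cite[Theorem~4.4]{KellyLawvere}. Let $f = me$ belong to an ideal $\calI$, with $rm = \id$ and $es = \id$. Then $\calI$ contains $rfs$, which is the identity of the image of $f$. So $\calI$ consists of the maps that factor through the full subcategory $\calB = \{B \mid \id_B \in \calI\}$. The levels are therefore those induced by full subcategories $\calB$ closed under retracts or, equivalently, under subobjects.

For such a level, $l^*$ is restriction and $l_!$ is left Kan extension. An element of $(l_! l^* X)C$ is a class of pairs $(z,f)$, with $f : C \to B$, $B \in \calB$ and $z \in XB$, for the equivalence relation generated by
\begin{equation}\label{EqKan}
(z \cdot g, f) \sim (z, gf) \qquad (g \text{ in } \calB).
\end{equation}
The counit sends the class of $(z,f)$ to $z \cdot f$, and it is bijective at the objects of $\calB$.

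\begin{definition}
A \emph{decomposition} of a figure $x$ is an expression $x = y \cdot e$ with $y$ minimal and $e$ split epi. We say that $\calC$ has \emph{unique decompositions} if, for any two decompositions $y \cdot e = y' \cdot e'$ in any presheaf, there is an isomorphism $\theta$ with $e' = \theta e$ and $y = y' \cdot \theta$.
\end{definition}

This is the uniqueness part of the Eilenberg--Zilber lemma. See \cite{BergerMoerdijk, Campion} for its relation with absolute pushouts.

\begin{lemma}\label{LemCSB}
If $\calC$ is well-founded and $A \to B \to A$ are monics, then both are invertible.
\end{lemma}
\begin{proof}
The composite has a retraction $r$. Well-foundedness, applied to $r, r, \ldots$, shows that $r$ is invertible, and hence so is the composite. Then the monic $B \to A$ is a split epi, and the claim follows.
\end{proof}

\begin{lemma}\label{LemSkeletal}
Let $\calC$ be well-founded with unique decompositions. A presheaf is skeletal for the level induced by $\calB$ if and only if all its minimal figures have their shapes in $\calB$.
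\end{lemma}
\begin{proof}
If the counit is epic then a minimal figure is a restriction, along a monic, of a figure with shape in $\calB$. So its own shape is in $\calB$. Conversely, if all minimal figures have shapes in $\calB$ then the counit is epic by Lemma~\ref{LemWF}. Given a pair $(z,f)$, factor $f = me$ and choose a decomposition $z \cdot m = y \cdot e_1$. Then $(z,f) \sim (z \cdot m, e) \sim (y, e_1 e)$. So every class contains a decomposition of its image under the counit. Any two decompositions of a figure are related by \eqref{EqKan}, so the counit is monic.
\end{proof}

\begin{theorem}\label{ThmLevels}
Let $\calC$ be a pre-cohesive site in which every map is a split epi followed by a split monic. The following are equivalent.
\begin{enumerate}
\item If $\rmD X \simeq \rmD Y$ then $X$ and $Y$ are skeletal for the same levels of $\Psh{\calC}$.
\item The site is well-founded, it has unique decompositions, and any two non-terminal objects with equinumerous sets of points are isomorphic.
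\end{enumerate}
\end{theorem}
\begin{proof}
Under item~2, an equivalence $\rmM X \to \rmM Y$ preserves shapes up to isomorphism, by Proposition~\ref{PropPoints}. So item~1 follows from Lemmas~\ref{LemMorita} and~\ref{LemSkeletal}.

Assume item~1. The presheaf $1$ is skeletal for the level induced by the terminal objects, and a presheaf $Z$ as in Lemma~\ref{LemGhost} is not. So all presheaves are minimally generated, and $\calC$ is well-founded by Lemma~\ref{LemWF}.

Next, let $x = y \cdot e = y' \cdot e'$ be decompositions in $X$, with $e : C \to A$ and $e' : C \to A'$. Let $s$ and $s'$ be sections of $e$ and $e'$. Since $y' = y \cdot (es')$, the map $es' : A' \to A$ is monic, and we may replace $X$ by the subpresheaf generated by $y$. Let $\calB$ consist of the subobjects of $A$, so that $A' \in \calB$. Let $l$ be the induced level and put $Y = l_! l^* X$.

Both $X$ and $Y$ are generated by figures with shapes in $\calB$, so their minimal figures have shapes in $\calB$. As $\calB$ is closed under retracts, the minimality of such a figure depends only on the restriction of the presheaf to $\calB$. Hence the counit $Y \to X$ induces an isomorphism $\rmM Y \cong \rmM X$. Since $Y$ is $l$-skeletal, so is $X$ by item~1. Therefore $(y,e) \sim (y',e')$.

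Consider any pair $(z,f)$ with $f : C \to B$, $B \in \calB$ and $z \cdot f = x$. Then $y = z \cdot (fs)$, so $fs : A \to B$ is monic, and it is invertible by Lemma~\ref{LemCSB}. Assign to this pair the map $(fs)^{-1} f : C \to A$. In an instance of \eqref{EqKan} between two such pairs, both $fs$ and $gfs$ are invertible. Hence $g$ is invertible and the two pairs are assigned the same map. It follows that $e = (e's)^{-1} e'$. So $\theta = e's$ is an isomorphism with $e' = \theta e$ and $y = y' \cdot \theta$, and decompositions are unique.

Finally, let $C$ and $C'$ be non-terminal with equinumerous points. By Lemmas~\ref{LemSphere} and~\ref{LemSkeletal}, $S^C$ is skeletal for the level induced by the subobjects of $C$. By item~1 so is $S^{C'}$, and hence $C'$ is a subobject of $C$. By symmetry and Lemma~\ref{LemCSB}, $C \cong C'$.
\end{proof}

The sites $\Delta$ and $\Fin$ and the category of cubes satisfy item~2. For the uniqueness of decompositions see \cite[II.3.1]{GZ}, Lemma~\ref{LemEZ} below, and \cite{Campion}, respectively.

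\section{Symmetric simplicial sets}
\label{SecSymmetric}

Over $\Fin$, an object is nothing more than its set of points, so $\rmM X$ knows the shape of each minimal figure and the position of its minimal faces. We show that it also knows the degenerate faces. The reason is that a surjection can be recovered from its sections. This idea underlies the classical proof of the Eilenberg--Zilber lemma \cite[II.3.1]{GZ}, and the form we need is close to the condition on pseudo-sections in \cite[Section~6]{Campion}.

\begin{lemma}\label{LemSections}
Let $p : B \to T$ and $q : B \to U$ be surjections of finite sets. Suppose that $qs$ is injective for every section $s$ of $p$, and that $pt$ is injective for every section $t$ of $q$. Then, for any section $s$ of $p$, the map $qs$ is bijective and $q = qsp$.
\end{lemma}
\begin{proof}
The sets $T$ and $U$ inject into each other, so $qs$ is bijective for every section $s$. Fix $s$ and $b \in B$. Let $s'$ be the section that sends $p(b)$ to $b$ and agrees with $s$ elsewhere. The bijections $qs$ and $qs'$ agree away from $p(b)$, so they also agree at $p(b)$. That is, $qsp(b) = q(b)$.
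\end{proof}

The next result is known \cite{BergerMoerdijk}, but its proof is now immediate.

\begin{lemma}\label{LemEZ}
Every figure of a symmetric simplicial set has a decomposition, and $\Fin$ has unique decompositions.
\end{lemma}
\begin{proof}
Existence is Lemma~\ref{LemWF}. Let $y \cdot e = y' \cdot e'$ be two decompositions. For each section $s$ of $e$ we have $y = y' \cdot (e's)$, so $e's$ is injective. The same holds with $e$ and $e'$ exchanged. By Lemma~\ref{LemSections} we may take $\theta = e's$.
\end{proof}

\begin{lemma}\label{LemStrict}
Let $X$ and $Y$ in $\Psh{\Fin}$ satisfy $\rmM X \simeq \rmM Y$. There is a shape-preserving bijection $\varphi$ from the minimal figures of $X$ to those of $Y$ such that, for every minimal $(x,A)$ and every injection $m : B \to A$,
\begin{equation}\label{EqFaces}
x \cdot m \text{ is minimal} \iff \varphi(x) \cdot m \text{ is minimal},
\end{equation}
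and in that case $\varphi(x \cdot m) = \varphi(x) \cdot m$.
\end{lemma}
\begin{proof}
Let $\Phi$ be an equivalence and write $\Phi(x,A) = (x',A')$. Proposition~\ref{PropPoints} gives natural bijections $\alpha_x : A \to A'$, which are isomorphisms in $\Fin$. Put $\varphi(x) = x' \cdot \alpha_x$. By naturality, the assignments $(x,A) \mapsto (\varphi(x),A)$ and $m \mapsto m$ define a functor $\Psi$, and $\alpha$ is an isomorphism $\Psi \to \Phi$. So $\Psi$ is an equivalence.

Functoriality of $\Psi$ says that if $x \cdot m$ is minimal then $\varphi(x \cdot m) = \varphi(x) \cdot m$. Fullness says that, for minimal $w$, $\varphi(w) = \varphi(x) \cdot m$ implies $w = x \cdot m$. Taking $m = \id$ shows that $\varphi$ is injective. By essential surjectivity, each minimal figure of $Y$ has the form $\varphi(x) \cdot \theta = \varphi(x \cdot \theta)$ for a bijection $\theta$, so $\varphi$ is surjective. Lastly, if $\varphi(x) \cdot m$ is minimal then it equals some $\varphi(w)$, and so $x \cdot m = w$ is minimal.
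\end{proof}

\begin{theorem}\label{ThmSymmetric}
Symmetric simplicial sets $X$ and $Y$ are isomorphic if and only if $\aE X \simeq \aE Y$.
\end{theorem}
\begin{proof}
Suppose that $\aE X \simeq \aE Y$. By Lemma~\ref{LemMorita} there is a bijection $\varphi$ as in Lemma~\ref{LemStrict}. Define $F : X \to Y$ on decompositions by
\[ F(y \cdot e) = \varphi(y) \cdot e. \]
This is well defined by Lemma~\ref{LemEZ}, because $\varphi$ commutes with restriction along bijections. By construction, $F$ commutes with restriction along surjections.

We claim that $F(y \cdot m) = \varphi(y) \cdot m$ for every minimal $y$ and every injection $m$. Choose decompositions
\[ y \cdot m = z \cdot p \ \text{ in } X, \qquad \varphi(y) \cdot m = w \cdot q \ \text{ in } Y. \]
If $s$ is a section of $p$ then $y \cdot (ms) = z$ is minimal, so
\[ \varphi(z) = \varphi(y) \cdot (ms) = w \cdot (qs). \]
This figure is minimal, so $qs$ is injective. If $t$ is a section of $q$ then $\varphi(y) \cdot (mt) = w$ is minimal. By \eqref{EqFaces} so is $y \cdot (mt) = z \cdot (pt)$, and hence $pt$ is injective. Lemma~\ref{LemSections} now gives $q = qsp$, and therefore
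\[ \varphi(y) \cdot m = w \cdot (qsp) = \varphi(z) \cdot p = F(y \cdot m), \]
as claimed.

Let $x = y \cdot e$ be a decomposition and let $g$ be any map into the shape of $x$. Factor $eg = m e_1$ with $e_1$ surjective and $m$ injective. Then
\[ F(x \cdot g) = F(y \cdot m) \cdot e_1 = \varphi(y) \cdot (m e_1) = \varphi(y) \cdot (eg) = F(x) \cdot g. \]
So $F$ is natural. The same formula applied to $\varphi^{-1}$ defines its inverse. The converse implication is trivial.
\end{proof}

\section{Simplicial sets}
\label{SecSimplicial}

It remains to transfer Theorem~\ref{ThmSymmetric} to $\Psh{\Delta}$. The \emph{symmetrization} $\Sym : \Psh{\Delta} \to \Psh{\Fin}$ is left Kan extension along the inclusion $\Delta \to \Fin$. An element of $(\Sym X)A$ is a class $[x,g]$, where $x \in X[n]$ and $g : A \to [n]$ is any function. The relations are $[x \cdot h, g] = [x, hg]$ for monotone $h$, and restriction is given by $[x,g] \cdot k = [x, gk]$.

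We use the classical Eilenberg--Zilber lemma \cite[II.3.1]{GZ}: each simplex is $z \cdot e$ for a unique non-degenerate $z$ and a unique monotone surjection $e$.

\begin{lemma}\label{LemNormal}
Each figure of $\Sym X$ equals $[z,p]$ for a unique non-degenerate simplex $z$ and a unique surjection $p$. It is minimal if and only if $p$ is bijective.
\end{lemma}
\begin{proof}
Given $(x,g)$, write uniquely $g = mp$ with $p$ a surjection and $m$ a monotone injection. Let $x \cdot m = z \cdot e$ be the Eilenberg--Zilber decomposition, and put $N(x,g) = (z, ep)$. Then $[x,g] = [z, ep]$, and $N$ fixes the pairs described in the statement. So it is enough to show that $N(x \cdot h, g) = N(x, hg)$ for monotone $h$.

Write $g = mp$ as above, factor $hm = m'e'$ in $\Delta$ as a surjection followed by an injection, and decompose $x \cdot m' = z \cdot e$. Then $hg = m'(e'p)$ and $(x \cdot h) \cdot m = z \cdot (ee')$. So both sides equal $(z, ee'p)$.

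If $[z,p] = [z,\id] \cdot p$ is minimal then $p$ is injective. Conversely, suppose that $p$ is bijective and that $[z,p] = [z',p'] \cdot q$, with $q$ surjective and $(z',p')$ in normal form. Uniqueness gives $p = p'q$, so $q$ is bijective. Hence $[z,p]$ is minimal.
\end{proof}

\begin{proposition}\label{PropSym}
For every simplicial set $X$, the functor $\rmM X \to \rmM(\Sym X)$ that sends $z$ to $[z,\id]$ and a map $m$ to $m$ is an equivalence. Hence $\aE X \simeq \aE(\Sym X)$.
\end{proposition}
\begin{proof}
The functor is faithful, and it is essentially surjective by Lemma~\ref{LemNormal}. To see that it is full, let $x$ and $y$ be non-degenerate and let $g$ be a function with $[x,\id] \cdot g = [y,\id]$. Write $g = mp$ and $x \cdot m = z \cdot e$ as in the previous proof. Uniqueness of normal forms gives $z = y$ and $ep = \id$. So the surjection $p$ is bijective, and $e$ is a monotone bijection. Thus $e$ and $p$ are identities, $g = m$ is monotone, and $x \cdot g = y$.
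\end{proof}

Theorem~\ref{ThmSymmetric} and Proposition~\ref{PropSym} together give our main result.

\begin{theorem}\label{ThmMain}
For arbitrary simplicial sets $X$ and $Y$, the \'etendues $\aE X$ and $\aE Y$ are equivalent if and only if $\Sym X \cong \Sym Y$.
\end{theorem}

\begin{corollary}
If $\aE X \simeq \aE Y$ then there is a homeomorphism between the geometric realizations of $X$ and $Y$ that carries cells bijectively to cells, and matches their characteristic maps up to permutations of barycentric coordinates.
\end{corollary}
\begin{proof}
Every function $[m] \to [n]$ induces an affine map of standard simplices. This defines a functor from $\Fin$ to topological spaces; let $R$ be its colimit-preserving extension to $\Psh{\Fin}$. The composite $R \circ \Sym$ preserves colimits and restricts on $\Delta$ to the standard cosimplicial space, so it is geometric realization.

An isomorphism $\Sym X \to \Sym Y$ preserves minimal figures. By Lemma~\ref{LemNormal} it sends each $[x,\id]$, with $x$ non-degenerate, to some $[y,\sigma]$ with $y$ non-degenerate and $\sigma$ a permutation. The assignment $x \mapsto y$ is bijective, because non-degenerate simplices correspond to isomorphism classes of minimal figures. Now apply $R$.
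\end{proof}

Theorem~\ref{ThmMain} cannot be strengthened to an isomorphism of simplicial sets. The horns $\Lambda^2_0$ and $\Lambda^2_2$ are not isomorphic, but they have the same poset of non-degenerate simplices, and so the same \'etendue.

At the other extreme, equality of dimensions is far from sufficient for an equivalence of \'etendues, even in the non-singular case: one point and two points give $\Set$ and $\Set \times \Set$. The `if and only if' in the abstract of \cite{Menni} should thus be read as the implication from equivalence to equal dimension, which is the one proved there. Theorem~\ref{ThmMain} supplies the condition that is both necessary and sufficient.

\end{document}
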